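\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\G}{{\cal G}}
\newcommand{\port}{\!:\!}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\def\N{\mathbb{N}}

\begin{document}
\title{Causal graph dynamics without freshness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Arrighi and Dowek proved that a graph dynamics is causal if and only if it is induced by a local rule. They assume a freshness axiom, which gives every new vertex an antecedent, and a fixed radius of dependence around this antecedent. We remove both assumptions. A function on labelled graphs is induced by a local rule if and only if it is covariant under renamings, is continuous, fixes the empty graph, and turns $n$ vertices into $o(n^2)$ vertices, each determined by $o(\log n)$ input vertices located anywhere. With finitely many states, $o(n)$ may replace $o(\log n)$. None of these three $o$'s can be replaced by an $O$, and the theorem extends to every polynomial growth rate. We also answer their question of whether freshness can be relaxed to its binary form: it can exactly when the set $V$ of names satisfies $\aleph_0<|V|<|V|^{\aleph_0}$. Thus with $\aleph_1$ names it can if and only if the continuum hypothesis fails. Finally, covariance cannot be relaxed to preservation of isomorphism, even if the local rule is only wanted up to isomorphism.\\
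{\bf Keywords.} {\em Causal graph dynamics, Cellular automata, Curtis-Hedlund-Lyndon, Local rules, Fresh names, Supports, Certificates.}
\end{abstract}

\section{Introduction}

\noindent {\em A question.} A labelled graph evolves in discrete time, and vertices and edges may appear and disappear. Which properties of the global evolution guarantee that it comes from one local rule, applied everywhere at once? The Structure theorem of Arrighi and Dowek \cite[Theorem 1]{AD} lists four. {\em Conjugacy} says that renaming the input only renames the output. {\em Freshness} says that graphs with no common vertex have images with no common vertex; it provides each new vertex with an antecedent. {\em Uniform continuity} says that a new vertex depends only on a disk of fixed radius around its antecedent. {\em Boundedness} says that a vertex is the antecedent of boundedly many others.\\
The last three properties tell us in advance where a vertex is created and how far it looks. One would prefer to deduce this. Moreover, freshness is imposed on arbitrary families of graphs, and \cite{AD} ends by asking whether families of two would be enough.

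\noindent {\em Two obstacles.} Create one vertex for each pair of input vertices. Each new vertex depends on just two old ones, but these may be far apart. Alternatively, create one vertex for each finite connected component. Now the output is no larger than the input, but a new vertex may depend on all of the old ones. Both functions are continuous and satisfy conjugacy, and neither has a local rule. We shall see that over finite sets of states, quadratic growth and linear dependence are the only obstacles for such a function, provided it fixes the empty graph.

\noindent {\em Earlier approaches.} The model for these results is the Curtis-Hedlund-Lyndon theorem \cite{Hedlund}. After \cite{AD}, Arrighi, Martiel and Nesme \cite{AMN} obtained a version for connected pointed graphs modulo isomorphism. There the space is compact, and the antecedents are replaced by a vertex-tracking map, which is part of the data and is subject to continuity and boundedness conditions. Reversible, quantum and asynchronous variants have followed \cite{AMP,ADE,AM,ACM}. Maignan and Spicher \cite{MS} give a categorical account of the named model, and keep freshness for arbitrary families. To our knowledge the question about binary freshness has remained open. {\em Our first aim is to derive the antecedents, the radius and the bound from continuity and two counting conditions (Theorem \ref{th:structure}). Our second aim is to decide whether freshness can be made binary (Theorem \ref{th:binary}), and whether conjugacy can be weakened (Theorem \ref{th:conjugacy}).}

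\noindent {\em Borrowed tools.} Supports, and supports with no least element, are familiar from nominal techniques \cite{GabbayPitts,Gabbay}. Here their existence has to be proved, for which we use arguments about subgroups of small index in symmetric groups \cite{Gaughan,DNT,ShelahThomas}. Two ideas have close relatives in distributed computing: making remote information useless by adding a renamed dummy graph \cite{Probes}, and obtaining a complexity gap by running an algorithm on a smaller graph \cite{CKP}. Those works concern algorithms that label a given graph, whereas we deal with one fixed function which also creates vertices. The last section uses order-invariant rules \cite{NaorStockmeyer} and a theorem of Downarowicz and Zhang \cite{DZ}.

\noindent {\em This paper.} Section \ref{sec:dynamics} recalls the model and shows that conjugacy alone gives supports to new names. Section \ref{sec:structure} proves the main theorem, after examples which show that it is sharp. Section \ref{sec:binary} treats binary freshness, and Section \ref{sec:conjugacy} treats conjugacy. Section \ref{sec:conclusion} sums up.

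\section{Graph dynamics}\label{sec:dynamics}

\subsection{Graphs}

We follow \cite{AD}, except that the infinite set $V$ of names is allowed to be countable. Fix sets of states $\Sigma$ and $\Delta\neq\emptyset$, and an integer $\pi\geq 1$. We write $p=\pi+1$.

\begin{definition}[Graph]
A {\em graph} $G$ consists of an at most countable set $V(G)\subseteq V$ of vertices, a partial function $\sigma$ from $V(G)$ to $\Sigma$, and a set of edges $(u\port i,v\port j)$, each with a state in $\Delta$. Here $u,v\in V(G)$ and $1\leq i,j\leq\pi$, and no port $u\port i$ is used twice. The set of graphs is $\G$. We write $v\in G$ for $v\in V(G)$, and $|G|$ for $|V(G)|$.
\end{definition}

Distances and connected components ignore orientations. The set of vertices of $G$ within distance $r$ of $A\cap V(G)$ is written $B_r(A)$; it has at most $|A|p^r$ elements. Two graphs are {\em consistent} if they are subgraphs of a common graph. The union of countably many pairwise consistent graphs is a graph.

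\begin{definition}[Induced subgraph, envelope]
For $S\subseteq V$, the graph $G_S$ has vertex set $B_1(S)$, the vertex states of $G$ on $S$ only, and the edges of $G$ with an end in $S$. For $A\subseteq V(G)$, the {\em envelope} $G^r_A$ is the graph $G_{B_r(A)}$ together with the pointer set $A$. A {\em disk} is an envelope $G^r_v$ with a single pointer. If $v\notin G$, then $G_v$ and $G^r_v$ are empty.
\end{definition}

We say that $G$ and $H$ {\em agree on $S$} if $G_u=H_u$ for all $u\in S$, or equivalently if $G_S=H_S$. For instance $G_S$ agrees with $G$ on $S$. We have $H^r_A=G^r_A$ exactly when $H$ agrees with $G$ on the ball $B_r(A)$ of $G$. An envelope $P=G^r_A$ may be used as a graph by forgetting its pointers, and then $P^r_A=P$.

\subsection{Dynamics}

A {\em renaming} is an element $R$ of $\Sym(V)$. It acts on graphs and on envelopes, and we write $G\approx H$ if $H=RG$ for some $R$.

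\begin{definition}[Dynamics]\label{def:dynamics}
Consider the following conditions on $F:\G\to\G$.
\begin{itemize}
\item[(i)] {\em Conjugacy.} Each renaming $R$ has a {\em conjugate}, i.e. a renaming $R'$ such that $F(RG)=R'F(G)$ for all $G$.
\item[(ii)] {\em Freshness.} For every family $(G^{(i)})$, if $\bigcap V(G^{(i)})=\emptyset$ then $\bigcap V(F(G^{(i)}))=\emptyset$.
\item[(ii$'$)] {\em Binary freshness.} If $V(G)\cap V(H)=\emptyset$ then $V(F(G))\cap V(F(H))=\emptyset$.
\end{itemize}
We call $F$ {\em covariant} if it satisfies (i), a {\em dynamics} if it satisfies (i) and (ii), and a {\em binary dynamics} if it satisfies (i) and (ii$'$).
\end{definition}

\begin{definition}[Antecedents]
A name $v'$ {\em occurs} if $v'\in F(G)$ for some $G$. Its set of {\em antecedents} is
$$a(v')=\{v\in V\;|\;\forall G,\ v'\in F(G)\Rightarrow v\in G\}.$$
\end{definition}

Freshness says precisely that $a(v')$ is never empty. If $R'$ is a conjugate of $R$, then $a(R'v')=R\,a(v')$, because $v'\in F(G)$ is equivalent to $R'v'\in F(RG)$.

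\subsection{Supports}

Let $F$ be covariant. Conjugates need not be unique, but they can be composed and inverted. Hence
$$\Stab(v')=\{R\in\Sym(V)\;|\;\textrm{some conjugate of $R$ fixes $v'$}\}$$
is a group. Let $\Fix(A)$ be the group of renamings that fix each element of $A$.

\begin{definition}[Support]
A set $A\subseteq V$ {\em supports} $v'$ if $\Fix(A)\subseteq\Stab(v')$.
\end{definition}

Supersets of supports are supports. If $A$ supports $v'$ and $T\in\Stab(v')$, then $T(A)$ supports $v'$, since $\Fix(T(A))=T\,\Fix(A)\,T^{-1}$. To find supports we use a classical fact \cite{Gaughan}, of which we include a proof.

\begin{lemma}[Index]\label{lem:index}
If $W$ is infinite, $\Sym(W)$ has no proper subgroup of index less than $|W|$.
\end{lemma}

\begin{proof}
By Baer's theorem \cite[\S 8.1]{DixonMortimer}, a normal subgroup of $\Sym(W)$ containing a permutation that moves $|W|$ points is the whole group. In particular, infinite symmetric groups are generated by commutators.

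Let $\Sym(W)$ act on a set $X$ with $|X|<|W|$; we show that it acts trivially. Split $W$ into $|W|$ sets $W_i$ of size $|W|$, and fix $x\in X$. Whenever $\Sym(W_i)$ moves $x$, choose $s_i,t_i$ in it such that $[s_i,t_i]$ moves $x$. Three distinct indices $i,j,l$ cannot yield the same pair $(s_ix,t_ix)$. Otherwise $s_j^{-1}s_i$ and $t_l^{-1}t_i$ would fix $x$, and their commutator is $[s_i,t_i]$. Letting $x$ vary, at most $2|X|^3<|W|$ of the groups $\Sym(W_i)$ act non-trivially. So the kernel of the action contains one of them, and is the whole group. \qed
\end{proof}

Call a subset of $V$ {\em small} if it is at most countable and has cardinality less than $|V|$. Any injection from a small set to $V$ extends to a renaming.

\begin{lemma}[Properties of supports]\label{lem:supports}
Let $F$ be covariant and let $v'$ occur.
\begin{itemize}
\item[(i)] If $v'\in F(G)$, and $V(G)$ and $V(F(G))$ are small, then $V(G)$ supports $v'$.
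\item[(ii)] The intersection of two small supports of $v'$ supports $v'$.
\item[(iii)] Suppose that each $G$ with $v'\in F(G)$ has a subgraph satisfying the hypotheses of (i), as is the case when $V$ is uncountable. If $v'$ has a finite support, then $a(v')$ is finite and supports $v'$.
\end{itemize}
\end{lemma}

\begin{proof}
$[\textrm{Existence}]$ Choose a conjugate $R'$ for each $R\in\Fix(V(G))$. As $RG=G$, we have $R'v'\in F(G)$. If $R_1'v'=R_2'v'$ then $R_2^{-1}R_1\in\Stab(v')$. Hence $\Stab(v')\cap\Fix(V(G))$ has index at most $|F(G)|<|V|$ in $\Fix(V(G))\cong\Sym(V\setminus V(G))$, and Lemma \ref{lem:index} applies.\\
$[\textrm{Intersection}]$ Let $A,A_1$ be small supports, $I=A\cap A_1$ and $R\in\Fix(I)$. Choose $T\in\Fix(A_1)$ sending $A\setminus A_1$ outside $A\cup R(A)$. Then $T(A)$ is a support, and it meets both $A$ and $R(A)$ exactly in $I$. So some renaming $Q$ equals $R$ on $A$ and the identity on $T(A)$. Both $Q\in\Fix(T(A))$ and $Q^{-1}R\in\Fix(A)$ lie in $\Stab(v')$, and so does $R$.\\
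$[\textrm{Antecedents}]$ Let $A$ be a finite support of least size. By (ii) it lies in every small support, so by (i) it lies in $a(v')$. Conversely let $v\notin A$. Take $G$ as in (i), and let $R$ exchange $v$ with a name outside $V(G)$. Then $R\in\Fix(A)$, so $v'\in F(RG)$, whereas $v\notin RG$. Thus $a(v')=A$. \qed
\end{proof}

\section{Causal and localizable dynamics}\label{sec:structure}

\subsection{Causal dynamics}

Here is the definition of \cite{AD}. It makes sense for any function $F:\G\to\G$.

\begin{definition}[Causality]\label{def:causal}
$F$ is {\em causal} if there are integers $r$ and $b$ such that:
\begin{itemize}
\item[(i)] whenever $v\in a(v')$ and $G^r_v=H^r_v$, we have $F(G)_{v'}=F(H)_{v'}$;
\item[(ii)] each vertex of a graph $G$ is an antecedent of at most $b$ vertices of $F(G)$.
\end{itemize}
\end{definition}

The notions we use instead involve neither antecedents nor radii.

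\begin{definition}[Cause, continuity]
A finite set $S\subseteq V$ is a {\em cause} of the name $v'$ in $G$ if $F(H)_{v'}=F(G)_{v'}$ for every $H$ that agrees with $G$ on $S$. The function $F$ is {\em continuous} if every name has a cause in every graph.
\end{definition}

This is continuity for the product topology, when a graph $G$ is identified with the family $(G_u)_{u\in V}$ and each factor is discrete. A cause is a certificate in the sense of query complexity, and may be scattered over the whole graph. Finite supersets of causes are causes. A cause $S$ in $G$ is also a cause in any graph that agrees with $G$ on $S$, such as $G_S$. If $R'$ is a conjugate of $R$, then $S$ is a cause of $v'$ in $G$ if and only if $R(S)$ is a cause of $R'v'$ in $RG$.

\begin{definition}[Growth and cause size]
Let $g(n)$ be the supremum of $|F(G)|$ over the graphs with $|G|\leq n$. Let $c(n)$ be the supremum, over these graphs and over $v'\in F(G)$, of the least size of a cause of $v'$ in $G$.
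\end{definition}

Notice that $g$ and $c$ concern finite graphs $G$ only, and that $c$ ignores the names absent from $F(G)$.

\subsection{Localizable dynamics}

A local rule looks at one place. We allow rules that look at $d$ places at once.

\begin{definition}[$d$-local rule]
Let $d,r\in\N$. A {\em $d$-local rule} of radius $r$ is a function $f$ from the envelopes $G^r_A$ with $0\leq|A|\leq d$ to graphs, which is:
\begin{itemize}
\item {\em covariant}: for each renaming $R$ there is a renaming $R'$ with $f\circ R=R'\circ f$;
\item {\em bounded}: there is an integer $b$ with $|f(P)|\leq b$ for all $P$;
\item {\em consistent}: for each $G$, the graphs $f(G^r_A)$ are pairwise consistent;
\item {\em fresh}: if $v'\in f(P)$, then every connected component of $P$ meets the set $a_f(v')=\bigcap\{V(Q)\;|\;v'\in f(Q)\}$.
\end{itemize}
\end{definition}

\begin{definition}[Localizable]
$F$ is {\em $d$-localizable} if for some $d$-local rule $f$,
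$$F(G)=\bigcup_{A\subseteq V(G),\;|A|\leq d}f(G^r_A)\qquad\textrm{for all }G.$$
It is {\em localizable} if it is $1$-localizable and $F(\emptyset)=\emptyset$.
\end{definition}

The last notion is that of \cite{AD}. Indeed $F(\emptyset)=\emptyset$ removes the term $A=\emptyset$, which leaves $F(G)=\bigcup_{v\in G}f(G^r_v)$. Disks are connected, so freshness of $f$ then means $a_f(v')\neq\emptyset$, which is Definition \ref{def:dynamics}(ii) for $f$. The conjugates for $f$ are conjugates for $F$, and $a_f(v')\subseteq a(v')$. So a localizable function is a dynamics.

We record the easy half of the theorem of \cite{AD}, in a form which shows that it needs neither conjugacy nor freshness.

\begin{proposition}[Local implies causal]\label{prop:easy}
If $F(G)=\bigcup_{u\in G}f(G^r_u)$ for a bounded consistent function $f$ on disks, then $F$ is causal.
\end{proposition}

\begin{proof}
Let $v\in a(v')$. If $v'\in f(D)$ with $D=G^r_u$, then $v'\in F(D)$, hence $v\in D$ and $u\in B_{r+1}(v)$. So $F(G)_{v'}$ is determined by $G^{2r+1}_v$, and $v$ is an antecedent of at most $bp^{r+1}$ vertices of $F(G)$. \qed
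\end{proof}

\subsection{Examples of non-localizable dynamics}\label{subsec:examples}

Suppose that renamings act on a set of at most $|V|$ objects, such as the finite subsets of $V$. Choose an injection $x\mapsto\code{x}$ of this set into $V$. A renaming $R$ then gives a renaming $R'$, which maps $\code{x}$ to $\code{Rx}$ and fixes the other names. This provides the conjugates whenever codes are used below. A graph described as a set of names has no edges and no states. The next three functions are continuous dynamics.

\medskip
\noindent {\em Subsets.} Let $F(G)=\{\code{A}\;|\;A\subseteq V(G),\ |A|=d+1\}$. Then $c(n)\leq d+1$ and $g(n)=\binom{n}{d+1}$. It is not $d$-localizable, since that would give $g(n)=O(n^d)$.

\medskip
\noindent {\em Components.} Let $\pi\geq2$, and let $F(G)$ consist of the names $\code{C}$, for $C$ the vertex set of a finite component of $G$. The set $C$ is a cause of $\code{C}$ in any graph, so $c(n)\leq n$. Also $g(n)=n$. Now take for $C$ a long path. One end is an antecedent of $\code{C}$, and extending the other end makes $\code{C}$ disappear. So $F$ is not causal, hence not localizable.\footnote{This $F$ is also continuous according to the definition in the February 2012 preprint of \cite{AD}. Theorem 3 there should therefore be read with a radius common to all the names having a given antecedent, which is what its proof uses.}

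\medskip
\noindent {\em Flawed trees.} Let $\pi\geq3$ and $\Sigma=\N$. Call $G^t_v$ {\em perfect} if it is a tree, and all vertices of $B_t(v)$ use all their ports and have the same state as $v$. Let $F(G)$ consist of the vertices $v$ which have a state and for which $G^{\sigma(v)}_v$ is not perfect. Then $g(n)\leq n$. Let $v\in F(G)$, and let $t$ be least such that $G^t_v$ is not perfect; then $|G|\geq2^t$. The flaw is a free port, a wrong or missing state, or a cycle. It is witnessed by the vertices of at most two paths of length at most $t$ from $v$. So $c(n)\leq2\log_2n+2$. But in a regular tree with all states equal to $m$, changing one state at distance $m$ from $v$ makes $v$ appear. As $v\in a(v)$, this $F$ is not localizable either.

\subsection{Small causes are local}

We come to the main result.

\begin{theorem}[Structure]\label{th:structure}
Let $F$ be any function from $\G$ to $\G$, and $d\in\N$. Then $F$ is $d$-localizable if and only if it is covariant and continuous, and
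$$g(n)=o(n^{d+1}),\qquad c(n)=o(\log n).$$
If $\Sigma$ and $\Delta$ are finite, the last condition may be replaced by $c(n)=o(n)$.\\
In particular, $F$ is localizable if and only if $F(\emptyset)=\emptyset$ and these conditions hold with $g(n)=o(n^2)$.
\end{theorem}

By the three examples, none of the three $o$'s can be replaced by an $O$. Continuity is needed as well: consider the function that erases one-vertex graphs and fixes all others, for which $c(n)\leq2$.

The proof rests on two lemmas. In both, {\em $F$ is covariant, continuous, and sends finite graphs to finite graphs}. The first lemma discards the remote parts of a cause.

\begin{lemma}[Trimming]\label{lem:trimming}
Let $v'$ occur. Then $a(v')$ is finite and supports $v'$. Moreover, let $S$ be a cause of $v'$ in $G$ such that $a(v')\subseteq V(G_S)$; this inclusion is automatic if $v'\in F(G)$. Let $S_1$ consist of the elements of $S$ that lie in a component of $G_S$ meeting $a(v')$. Then $S_1$ is a cause of $v'$ in $G$.
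\end{lemma}

\begin{proof}
$[\textrm{Support}]$ If $v'\in F(G)$ and $S$ is a cause of $v'$ in $G$, then $v'\in F(G_S)$, and so $a(v')\subseteq V(G_S)$. Both $G_S$ and its image are finite. Hence parts (i) and (iii) of Lemma \ref{lem:supports} give the first claim.\\
$[\textrm{Dummy copy}]$ Put $S_2=S\setminus S_1$. The graph $G_{S_1}$ is the union of the components of $G_S$ that meet $a(v')$. So its vertex set contains $a(v')$ and is disjoint from $S_2\cup V(G_{S_2})$.

Let $H$ agree with $G$ on $S_1$, and let $T\supseteq S$ be a cause of $v'$ in both $G$ and $H$. Replacing these graphs by $G_T$ and $H_T$, we may assume that they are finite. Choose a renaming $R$ which fixes each vertex of $G_{S_1}$ and sends $S_2\cup V(G_{S_2})$ outside $V(G)\cup V(H)\cup T$. It has a conjugate $R'$ with $R'v'=v'$.

For $L\in\{G,H\}$, form the disjoint union $L^+=L\cup R(G_{S_2})$. It agrees with $L$ on $T$. Furthermore $R^{-1}L^+$ agrees with $G$ on $S$: on $S_1$ because $L$ does, and on $S_2$ because of the added copy. Therefore
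$$F(L)_{v'}=F(L^+)_{v'}=R'\big(F(R^{-1}L^+)_{v'}\big)=R'\big(F(G)_{v'}\big).$$
The right-hand side does not depend on $L$, so $F(H)_{v'}=F(G)_{v'}$. \qed
\end{proof}

Call the cause $S$ {\em trimmed} if $S=S_1$. For $v'\in F(G)$, every cause of least size is trimmed. Each edge of $G_S$ has an end in $S$, so each component of $G_S$ has diameter at most $2|S|$. In particular,
\begin{equation}\label{eq:near}
S\subseteq B_{2|S|}(a(v'))\qquad\textrm{if $S$ is trimmed.}
\end{equation}

The second lemma turns the asymptotic condition on $c$ into a constant bound, which holds for infinite graphs too.

\begin{lemma}[Gap]\label{lem:gap}
Suppose that $c(n)=o(\log n)$, or that $\Sigma$ and $\Delta$ are finite and $c(n)=o(n)$. Then there is $k\geq1$ such that, for every $G$, every $v'\in F(G)$ has a cause of size at most $k$ in $G$.
\end{lemma}

\begin{proof}
$[\textrm{General case}]$ Let $v'\in F(G)$ and $A=a(v')$. By (\ref{eq:near}) some ball $B_s(A)$ is a cause of $v'$ in $G$. Take the least such $s$ and put $H=G_{B_s(A)}$, so that $v'\in F(H)$. Let $S$ be a cause of $v'$ in $H$ of least size $m$. Since $A\subseteq V(H_S)$, we have $|A|\leq pm$.

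We claim that $s\leq2m$. Otherwise, (\ref{eq:near}) gives $S\subseteq B_{2m}(A)\subseteq B_s(A)$, where $G$ and $H$ agree. Then $S$, and hence $B_{2m}(A)$, is a cause in $G$, against the choice of $s$.

It follows that $|H|\leq|A|p^{s+1}\leq mp^{2m+2}$, and so $m\leq c(mp^{2m+2})$. The right-hand side is $o(m)$. Hence $m$ is bounded independently of $G$ and $v'$, and so is the size of the cause $B_s(A)\subseteq V(H)$.

\noindent $[\textrm{Finite case, reduction to one name}]$ Choose $n_0$ such that $p\,c(n)<n$ for all $n>n_0$. Let $v'$ occur, and let $G$ have the fewest vertices among the graphs with $v'\in F(G)$. For $S$ a cause of least size, $v'\in F(G_S)$. So $G$ is finite and $|G|\leq|G_S|\leq p\,c(|G|)$, whence $|G|\leq n_0$.

Up to renaming there are finitely many graphs with at most $n_0$ vertices, and their images are finite. So there is a finite set of occurring names from which all the others are obtained by applying conjugates. Conjugates preserve the sizes of causes. It is thus enough to find a bound for a single occurring name $v'$.

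\noindent $[\textrm{Finite case, compactness}]$ Let $A=a(v')$. Call an envelope $G^s_A$ {\em undecided} if $B_s(A)$ is not a cause of $v'$ in $G$. This depends only on the envelope. It is invariant under $\Fix(A)$, because $A$ supports $v'$. If $G^{s+1}_A$ is undecided then so is $G^s_A$. Modulo $\Fix(A)$, there are finitely many envelopes of each radius with pointer set $A$.

Suppose that there are undecided envelopes of every radius. By K\"onig's lemma, choosing representatives one after the other, we get undecided envelopes $P_s$ of radius $s$ with $(P_{s+1})^s_A=P_s$. Their union is a graph $G$ with $G^s_A=P_s$ for all $s$. By continuity $v'$ has a cause in $G$, which we may take to contain $A$. By Lemma \ref{lem:trimming} and (\ref{eq:near}), some $B_s(A)$ is then a cause, a contradiction. Hence for some $s$ no envelope of radius $s$ is undecided, and $|A|p^s$ is the required bound. \qed
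\end{proof}

\medskip
\noindent {\em Proof of Theorem \ref{th:structure}.}
$[\Rightarrow]$ Let $f$ be a $d$-local rule for $F$. Then $F$ is covariant and $g(n)\leq b(n+1)^d$. The arguments of $f$ have at most $N=dp^{r+1}$ vertices. A name which does not occur has the empty set as a cause. Let $v'$ occur and put $I=a_f(v')$, so that $|I|\leq N$. In any graph $G$, freshness of $f$ shows that $v'\in f(G^r_A)$ implies $A\subseteq B_N(I)$. Hence $I\cup B_{N+r}(I)$ is a cause of $v'$ in $G$. So $F$ is continuous and $c$ is bounded.

\noindent $[\Leftarrow]$ Each $g(n)$ is finite, so both lemmas apply. Let $k$ be given by Lemma \ref{lem:gap}.

\noindent $[\textrm{Counting components}]$ Let $v'\in F(G)$, let $S$ be a trimmed cause of $v'$ with $|S|\leq k$, and let $C_1,\ldots,C_m$ be the components of $G_S$. Let $H$ be a disjoint union of $t$ copies of each $C_i$, so that $|H|\leq tkp$. For each $j\in\{1,\ldots,t\}^m$ choose a renaming $R_j$ which carries every $C_i$ onto its $j_i$-th copy, and a conjugate $R'_j$. The graph $R_j^{-1}H$ agrees with $G$ on $S$, so $R'_jv'\in F(H)$. The set $a(R'_jv')=R_j\,a(v')$ meets exactly the copies selected by $j$. So these vertices of $F(H)$ are distinct, and
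\begin{equation}\label{eq:growth}
g(tkp)\geq t^m\qquad\textrm{for all }t\geq1.
\end{equation}
Therefore $m\leq d$.

\noindent $[\textrm{The rule}]$ Put $r=2k$, and let $P=G^r_A$ with $|A|\leq d$. Say that $v'$ is {\em born in} $P$ if $v'\in F(P)$, the ball $B_r(A)$ is a cause of $v'$ in $P$, and every component of $P$ meets $a(v')$. Define
$$f(P)=\bigcup_{v'\textrm{ born in }P}F(P)_{v'}.$$
As $f(P)\subseteq F(P)$, the function $f$ is bounded by $g(dp^{r+1})$. As $G$ agrees with $P$ on $B_r(A)$, we also have $f(G^r_A)\subseteq F(G)$, so $f$ is consistent. Finally $v'$ is born in $P$ if and only if $R'v'$ is born in $RP$, so $f$ is covariant.

\noindent $[\textrm{Freshness}]$ Let $w'\in f(P)$, say $w'\in F(P)_{v'}$ with $v'$ born in $P$. Let $P_1$ be the union of the components of $P$ that meet $a(w')$. It agrees with $P$ on any trimmed cause of $w'$. So $F(P_1)_{w'}=F(P)_{w'}$, and this graph contains $v'$. Hence $a(v')\subseteq V(P_1)$. Since $a(v')$ meets every component of $P$, we get $P_1=P$. Moreover $a(w')\subseteq a_f(w')$, because $f(Q)\subseteq F(Q)$ for all $Q$. So every component of $P$ meets $a_f(w')$.

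\noindent $[\textrm{Covering}]$ Let $v'\in F(G)$, and take $S$ as in the counting step. Let $A$ contain exactly one vertex of each component of $G_S$, and put $P=G^r_A$. Then $|A|\leq d$ and $S\subseteq B_r(A)$. So $B_r(A)$ is a cause of $v'$ in $G$ and in $P$, and $F(P)_{v'}=F(G)_{v'}$. Each component of $P$ contains a component of $G_S$, and therefore meets $a(v')$. Thus $v'$ is born in $P$, and $F(G)_{v'}\subseteq f(G^r_A)$. Since $F(G)$ is the union of the graphs $F(G)_{v'}$, the rule $f$ induces $F$. \qed

\medskip
The hard half of the theorem of \cite{AD} is a special case. Indeed, for a causal dynamics, freshness gives $F(\emptyset)=\emptyset$ and an antecedent $v$ of each $v'$. Then $\{v\}\cup B_r(v)$ is a cause of $v'$, so $F$ is continuous and $c$ is bounded, and moreover $g(n)\leq bn$. The proof also describes what happens when no growth rate is assumed.

\begin{corollary}[Integer growth]\label{cor:growth}
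Let $F$ be covariant, continuous and not constantly empty. Suppose that $c$ is as in Theorem \ref{th:structure} and that each $g(n)$ is finite. Then there is an integer $d$ such that $g(n)=\Theta(n^d)$ and $F$ is $d$-localizable.
\end{corollary}

\begin{proof}
Let $d\leq k$ be the largest $m$ that arises in the counting step. The later steps use only that $m\leq d$ and that $g$ is finite. So $F$ is $d$-localizable and $g(n)=O(n^d)$. The lower bound is (\ref{eq:growth}). \qed
\end{proof}

\section{Binary freshness}\label{sec:binary}

\subsection{The number of names}

We return to Definition \ref{def:causal} and to the question of \cite{AD}. The answer depends on the size of $V$, which \cite{AD} only requires to be uncountable.

\begin{lemma}[Non-empty supports]\label{lem:nonempty}
Let $V$ be uncountable, let $F$ be a binary dynamics and let $v'$ occur. Then $\emptyset$ does not support $v'$. If $v'$ has a finite support, it has an antecedent.
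\end{lemma}

\begin{proof}
Let $v'\in F(G)$, and let $R$ send $V(G)$ to a set disjoint from it. If $\emptyset$ supported $v'$ we would have $v'\in F(RG)$, against binary freshness. The second claim follows by Lemma \ref{lem:supports}(iii). \qed
\end{proof}

\begin{theorem}[Binary freshness]\label{th:binary}
For any $\Sigma$, $\Delta$ and $\pi$, the following are equivalent.
\begin{itemize}
\item[(a)] Every binary dynamics is a dynamics.
\item[(b)] A binary dynamics is causal if and only if it is localizable.
\item[(c)] $\aleph_0<|V|<|V|^{\aleph_0}$.
\end{itemize}
\end{theorem}

\begin{proof}
$[(c)\Rightarrow(a)]$ Let $v'\in F(G)$. By Lemma \ref{lem:nonempty} it suffices to find a finite support of $v'$. The set $A=V(G)$ is a support by Lemma \ref{lem:supports}(i), so assume that it is infinite, and list it without repetition as $v_0,v_1,\ldots$ We use the classical almost disjoint family formed by the branches of a tree. Code the finite sequences of names by names. For each $x\in V^{\N}$ choose a renaming $R_x$ such that
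$$R_x(v_n)=\code{(x_0,\ldots,x_n)}\qquad\textrm{for all }n,$$
and a conjugate $R'_x$. Since $|V|^{\aleph_0}>|V|$, there are $x\neq y$ with $R'_xv'=R'_yv'$. Then $T=R_y^{-1}R_x$ lies in $\Stab(v')$, so $T(A)$ supports $v'$. By Lemma \ref{lem:supports}(ii), so does
$$T(A)\cap A=R_y^{-1}\big(R_x(A)\cap R_y(A)\big).$$
This set is finite, because $x$ and $y$ have finitely many common prefixes.

\noindent $[(a)\Rightarrow(b)]$ Causal dynamics are localizable, as seen after the proof of Theorem \ref{th:structure}. The converse is Proposition \ref{prop:easy}.

\noindent $[(b)\Rightarrow(c)]$ If no occurring name has an antecedent, then $F$ is causal. Indeed, condition (i) then concerns only names that never occur, and condition (ii) counts empty sets. When (c) fails, we build a binary dynamics of this kind which is not localizable.

Suppose that $|V|^{\aleph_0}=|V|$. Write $[A]$ for the class of a countably infinite set $A\subseteq V$ modulo finite symmetric difference. There are at most $|V|$ classes, so they can be coded by names as in Subsection \ref{subsec:examples}. Put
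$$F(G)=\{\code{[V(G)]}\}\ \textrm{ if $G$ is infinite},\qquad F(G)=\emptyset\ \textrm{ otherwise}.$$
This function is covariant. Two sets in the same class intersect, so it is a binary dynamics. Deleting a vertex of $G$ does not change $F(G)$, so occurring names have no antecedents. A rule $f$ inducing $F$ would satisfy $f(D)\subseteq F(D)=\emptyset$ for every disk $D$, which is absurd.

Suppose that $V$ is countable. Put
$$F(G)=\{\code{T}\;|\;T\subseteq V,\ |T|=3,\ |T\cap V(G)|\geq2\}.$$
Two majorities of $T$ intersect, so this is a binary dynamics. The three pairs in $T$ have no common element, so $a(\code{T})=\emptyset$. A two-vertex graph has an infinite image, so no bounded rule induces $F$. \qed
\end{proof}

Neither the counterexamples nor Proposition \ref{prop:easy} use freshness of the rule. So the theorem is unchanged if local rules, too, are only required to satisfy binary freshness.

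\begin{corollary}[Three cardinalities]
If $|V|=\aleph_\omega$, the binary dynamics are exactly the dynamics. If $|V|=2^{\aleph_0}$, some causal binary dynamics is not localizable. If $|V|=\aleph_1$, the second alternative holds under the continuum hypothesis and the first holds under its negation, so the question is independent of ZFC.
\end{corollary}

\begin{proof}
We have $\aleph_\omega^{\aleph_0}>\aleph_\omega$ by K\"onig's theorem, and $(2^{\aleph_0})^{\aleph_0}=\aleph_1^{\aleph_0}=2^{\aleph_0}$. \qed
\end{proof}

\subsection{General case}

For any uncountable $V$, the failure is confined to extra components in the images of infinite graphs.

\begin{proposition}[What always holds]\label{prop:always}
Let $V$ be uncountable and let $F$ be a binary dynamics.
\begin{itemize}
\item[(i)] Freshness holds for all finite families.
\item[(ii)] If $F$ is causal, the vertices of $F(G)$ that have an antecedent span a union $F_0(G)$ of components of $F(G)$. The function $F_0$ is localizable, and it equals $F$ on finite graphs.
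\item[(iii)] If $F$ is bijective and $F^{-1}$ is covariant, then $F$ is a dynamics.
\end{itemize}
\end{proposition}

\begin{proof}
$[\textrm{Finite families}]$ If $v'$ lies in finitely many graphs $F(G^{(i)})$, then $\bigcap V(G^{(i)})$ supports $v'$ by Lemma \ref{lem:supports}. It is non-empty by Lemma \ref{lem:nonempty}.\\
$[\textrm{Splitting}]$ By the same lemmas, every vertex in the image of a finite graph has an antecedent. Let $v\in a(v')$, and let $w'$ be adjacent to $v'$ in $F(G)$. Causality gives $w'\in F(G^r_v)$, so $w'$ has an antecedent too. Hence $F_0(G)$ is a union of components. The conjugates for $F$ serve for $F_0$. A name occurring for $F_0$ has the same antecedents, states and edges under $F_0$ as under $F$. So $F_0$ is a causal dynamics, and is localizable.\\
$[\textrm{Invertibility}]$ Every one-vertex graph is an image under $F$ and under $F^{-1}$, so conjugates are unique for both. Thus $R\mapsto R'$ is an automorphism of $\Sym(V)$. Such automorphisms are inner \cite[\S 8.2]{DixonMortimer}, say $R'=TRT^{-1}$. Then $\{T^{-1}v'\}$ supports $v'$, and Lemma \ref{lem:nonempty} applies. \qed
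\end{proof}

\section{Conjugacy}\label{sec:conjugacy}

Of the two axioms of a dynamics, Theorem \ref{th:structure} keeps only conjugacy. The natural weakening lets $R'$ depend on $G$, so that one merely asks that $G\approx H$ imply $F(G)\approx F(H)$. One might then hope for a local rule which computes $F$ up to isomorphism, all the more since names are known to be useless for a large class of local approximation problems \cite{GHS}. We show that this fails.

\begin{theorem}[Preserving isomorphism is not enough]\label{th:conjugacy}
Let $V$ be uncountable and $\pi\geq4$. There is a causal, continuous function $F$ which satisfies freshness, has $g(n)\leq n$ and $c$ bounded, and is such that:
\begin{itemize}
\item $G\approx H$ implies $F(G)\approx F(H)$;
\item no localizable $\tilde F$ satisfies $|\tilde F(G)|=|F(G)|$ for all finite $G$.
\end{itemize}
\end{theorem}

On certain Cayley graphs, $F$ will keep exactly one vertex in six. A local rule could only do so if the group had a large enough finite subgroup. Let $\Gamma$ be the crystallographic group generated by the following maps of $\mathbb{R}^3$, of orders $2$ and $3$:
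$$\alpha(x,y,z)=(-x,1-y,z),\qquad\beta(x,y,z)=(y,z,x).$$
Their linear parts generate a copy of the alternating group $A_4$. So the translations in $\Gamma$ form an abelian subgroup of finite index, and $\Gamma$ has polynomial growth and is amenable.

\begin{lemma}[Finite subgroups]\label{lem:group}
Every finite subgroup of $\Gamma$ has order at most $3$.
\end{lemma}

\begin{proof}
The conjugates of $\alpha$ by powers of $\beta$ are $\alpha_1=\alpha$, $\alpha_2=(x,-y,1-z)$ and $\alpha_3=(1-x,y,-z)$. An element of $\Gamma$ with diagonal linear part is a product of these, say with $n_i$ factors $\alpha_i$. Its diagonal is $((-1)^{n_1+n_3},(-1)^{n_1+n_2},(-1)^{n_2+n_3})$, and its translation part is congruent to $(n_3,n_1,n_2)$ modulo $2$.

A finite subgroup fixes a point $q$, and so embeds in $A_4$. If its order exceeds $3$, its image contains the Klein four-group. It then has an element with diagonal $(-1,-1,1)$, whose translation part is $(2q_1,2q_2,0)$. For this element $n_2$ is even and $n_1$ is odd, so $2q_2$ is odd. It also has an element with diagonal $(1,-1,-1)$, whose translation part is $(0,2q_2,2q_3)$. For this one $n_3$ and $n_1$ are even, so $2q_2$ is even, a contradiction. \qed
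\end{proof}

We need the comparison theorem of Downarowicz and Zhang \cite{DZ}. {\em Let a finitely generated group of subexponential growth act by homeomorphisms on a zero-dimensional compact metric space. Let $Y,Y'$ be clopen sets with $\mu(Y)<\mu(Y')$ for every invariant probability measure $\mu$. Then there are a finite clopen partition $(Y_i)$ of $Y$ and group elements $\gamma_i$ such that the sets $\gamma_iY_i$ are disjoint subsets of $Y'$.}

\medskip
\noindent {\em Proof of Theorem \ref{th:conjugacy}.}
$[\textrm{Orders}]$ The group $\Gamma$ acts by left translation on the space $X$ of all linear orders on the set $\Gamma$, which is a closed subset of $\{0,1\}^{\Gamma\times\Gamma}$. Let $Y$ be the set of orders in which the identity $e$ is least in $\{e,\beta,\beta^2\}$, and $Y'$ the set of those in which it is least in $\{e,\alpha\}$. Three translates of $Y$ partition $X$, and so do two translates of $Y'$. Hence $\mu(Y)=1/3$ and $\mu(Y')=1/2$ for every invariant $\mu$.

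Take $Y_i$ and $\gamma_i$ from the comparison theorem. The clopen set $Z=Y'\setminus\bigcup\gamma_iY_i$ has measure $1/6$ for every invariant $\mu$. Its translates cover $X$, since otherwise the complement of their union would carry an invariant measure, by amenability. So $X=\bigcup_{\eta\in E}\eta Z$ for some finite $E$. Choose $\rho\geq1$ such that the $\gamma_i$ and the elements of $E$ have word length at most $\rho$, and such that membership in each $Y_i$ and $\gamma_iY_i$ depends only on the order on the ball of radius $\rho$ of $\Gamma$.

\noindent $[\textrm{Types}]$ The Cayley graph of $\Gamma$ has edges $(\gamma\port1,\gamma\alpha\port2)$ and $(\gamma\port3,\gamma\beta\port4)$, all in one fixed state, and no vertex states. Call a vertex $v$ of a graph $G$ {\em regular} if $G^{2\rho}_v$ is isomorphic to the disk of radius $2\rho$ around $e$ in this Cayley graph. The ports make the isomorphism unique, and we write $v\gamma$ for the vertex that corresponds to $\gamma$.

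Fix a linear order on $V$. The {\em type} of a regular vertex $v$ is the order on the ball of radius $2\rho$ of $\Gamma$ obtained by comparing the names $v\gamma$. If $\gamma$ has length at most $\rho$ and $v\gamma$ is regular too, then on the ball of radius $\rho$, the type of $v\gamma$ is the translate by $\gamma^{-1}$ of the type of $v$.

\noindent $[\textrm{The function}]$ A {\em pair} is a set $\{v,v\alpha\}$ of regular vertices. A {\em triple} is a set $\{v,v\beta,v\beta^2\}$ such that all vertices within distance $\rho+1$ of it are regular. The least element $v$ of a triple has its type in exactly one $Y_i$. We let the triple {\em strike out} the vertex $w=v\gamma_i^{-1}$. The type of $w$ is in $\gamma_iY_i\subseteq Y'$, so $w$ is the least element of a pair. This type determines $i$, and then $v=w\gamma_i$. So distinct triples strike out distinct vertices.

Let $F(G)$ consist of the irregular vertices, and of the least elements of pairs that are not struck out. Then $V(F(G))\subseteq V(G)$, and whether $v\in F(G)$ depends only on $G^{4\rho+2}_v$. This gives freshness, continuity and the bounds on $g$ and $c$. Causality follows by Proposition \ref{prop:easy}.

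\noindent $[\textrm{Isomorphism is preserved}]$ As $F(G)$ has no edges or states, it suffices to show that $|F(G)|$ is invariant under renaming $G$. For finite $G$ it is the number of irregular vertices, plus the number of pairs, minus the number of triples. None of these depends on the order.

For infinite $G$ we show that $F(G)$ is infinite, by finding one of its vertices within distance $\rho+1$ of any $v\in G$. If there is an irregular vertex within this distance, we are done. Otherwise extend the type of $v$ to an order on $\Gamma$, which lies in $\eta Z$ for some $\eta\in E$. Then $v\eta$ has its type in $Z$. So it is the least element of a pair, and it is not struck out.

\noindent $[\textrm{No local rule}]$ Let $\tilde F$ be localizable with radius $r$. Reducing coefficients modulo a large integer gives a finite quotient $\bar\Gamma$ of $\Gamma$, such that the quotient map is injective on the ball of radius $\max(2\rho+1,4r+4)$. Let $G$ be the Cayley graph of $\bar\Gamma$, with its vertices named in $V$. They are all regular, so
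$$|F(G)|=|G|/2-|G|/3=|G|/6.$$
If $\tilde F(G)$ is empty, we are done. Otherwise take a vertex of it, and let $A$ be its set of antecedents for $\tilde F$. This set is non-empty and lies in a disk of radius $r$, so its diameter is at most $2r+2$. Left translations of $\bar\Gamma$ extend to renamings that preserve $G$. So every translate of $A$ is the set of antecedents of some vertex of $\tilde F(G)$, and we may assume that $e\in A$.

The stabilizer $K$ of $A$ in $\bar\Gamma$ is then contained in $A$. Lift its elements to the ball of radius $2r+2$ of $\Gamma$. By injectivity on the ball of radius $4r+4$, the lifts are closed under multiplication, so they form a finite subgroup. By Lemma \ref{lem:group}, $|K|\leq3$. Hence $A$ has at least $|G|/3$ translates, and $|\tilde F(G)|\geq|G|/3>|F(G)|$. \qed

\section{Summary and future work}\label{sec:conclusion}

\noindent {\em Summary.} A bound on the speed of information need not be postulated. Conjugacy gives supports to new names, and continuity makes them finite. The parts of a cause that are disconnected from the support can be dropped. Slowly growing causes are in fact bounded, and a trimmed cause in $m$ pieces forces growth of order at least $n^m$. Below quadratic growth at most one piece remains, and this yields the local rule. The same supports show that binary freshness implies freshness exactly when the names are uncountably many, yet too few to code all infinite sequences of names. Conjugacy itself is strictly stronger than preservation of isomorphism, even as regards the number of vertices produced.

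\noindent {\em Future work.} The function of Theorem \ref{th:conjugacy} relies on torsion in $\Gamma$, and we do not know whether there is such a function on forests. It would also be useful to describe all the causal functions that preserve isomorphism. Lastly, our proofs add disjoint copies of graphs freely. Versions of Theorem \ref{th:structure} for connected graphs only, or for probabilistic and quantum dynamics, would need further arguments.

\end{document}
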